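\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\G{\Gamma}
\def\hG{\widehat{\Gamma}}
\def\hF{\widehat{F}}
\def\hZ{\widehat{\mathbb Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Cofinitely Hopfian groups and finite quotients]{Cofinitely Hopfian groups, finite quotients and knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One calls a group \emph{cofinitely Hopfian} when its only endomorphisms with image of finite index are automorphisms. We give a short, self-contained proof of the theorem of Bridson, Groves, Hillman and Martin that a free-by-cyclic group has this property exactly when its centre is trivial. The ingredients are Schreier bases, elementary finite group theory and traces of $2\times2$ matrices. The corresponding theorem for knot groups is deduced.
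\end{abstract}

\maketitle

\section{Introduction}

Each of the Hopf-type properties of a group $\G$ asks that endomorphisms of a certain kind be automorphisms. If this holds for all endomorphisms with image of finite index, $\G$ is \emph{cofinitely Hopfian}; if it holds for the injective ones among them, $\G$ is \emph{finitely co-Hopfian}. If it holds for all endomorphisms whose image is normal with (finite) cyclic quotient, $\G$ is (\emph{finitely}) \emph{hyper-Hopfian}. Motivated by open mappings of manifolds, Bridson, Groves, Hillman and Martin determined which free-by-cyclic groups have these properties \cite[Theorems B and 6.3]{BGHM}. Our purpose is to give an elementary proof of their result.

\begin{letterthm}\label{t:A}
For a free group $F$ of finite rank and $\G=F\rtimes_\theta\Z$, these statements are equivalent:
\begin{enumerate}
\item $\G$ is cofinitely Hopfian;
\item $\G$ is finitely co-Hopfian;
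\item $\G$ is hyper-Hopfian;
\item $\G$ is finitely hyper-Hopfian;
\item the centre of $\G$ is trivial;
\item the class of $\theta$ in $\Out(F)$ has infinite order.
\end{enumerate}
\end{letterthm}

The original proof obtains injectivity from a theorem of Hirshon \cite{Hi}, passes to a fibration of minimal rank, and extracts roots of the monodromy. These are ruled out by Alibegovi\'c's bound on translation lengths in $\Out(F)$ \cite{Al}, which rests on train track theory. Condition (3) calls in addition on the coherence of $\G$ \cite{FH} and on a theorem of Bieri about cohomological dimension \cite{Bi}. Neofytidis \cite{Ne} has since treated mapping tori of Poincar\'e duality groups. Gupta and Lazarovich \cite{GL} have strengthened (2), showing that isomorphic subgroups of finite index have equal index; they use canonical splittings and relative hyperbolicity.

None of this machinery is used in our proof of Theorem \ref{t:A}. The failure of an endomorphism to be bijective is recorded by a normal subgroup $C$ of the profinite completion $\hG$, and some alternating group is not involved in $C$ (Section \ref{s:finite}). A non-trivial closed normal subgroup of $\hF$ involves every alternating group, so $C$ meets $\hF$ trivially and therefore centralises it. A trace calculation then shows that $C=1$ unless a power of $\theta$ is inner (Section \ref{s:FZ}). This one argument gives injectivity and surjectivity, and proves (1) and (3) together. The subgroup $C$ is the contraction subgroup studied by Reid \cite{Re}, and the two lemmas that we need about free groups are known. We prove all three ingredients directly.

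In Section \ref{s:knots} we deduce the classification for knot groups \cite[Theorem C]{BGHM}, on which the application to open self-maps of knot complements in that paper is based.

\begin{letterthm}\label{t:B}
The knots in $S^3$ whose groups fail to be cofinitely Hopfian are precisely the torus knots (including the unknot).
\end{letterthm}

In \cite{BGHM} the essential point, that the other knot groups are finitely co-Hopfian, is quoted from the memoir of Gonz\'alez-Acu\~na and Whitten \cite{GW}. We replace that citation by Theorem \ref{t:A} and a comparison of hyperbolic volumes. This step does use standard $3$-manifold theory. The results of \cite{BGHM} on lattices and relatively hyperbolic groups are independent of these two theorems and are not considered here.

\section{Endomorphisms and finite quotients}\label{s:finite}

Let $\varphi$ be an endomorphism of a finitely generated, residually finite group $\G$. Let $Q_m$ be the quotient of $\G$ by the intersection of the kernels of all homomorphisms $\G\to{\rm Sym}(m)$. The groups $Q_m$ are finite, their inverse limit is $\hG$, and $\varphi$ induces an endomorphism of each of them.

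Since $Q_m$ is finite, the maps $\varphi^{n!}:Q_m\to Q_m$ are equal, for all large $n$, to a single idempotent $\e_m$. The $\e_m$ are compatible, so they define a continuous endomorphism $\e$ of $\hG$ with $\e^2=\e$. We put
\[ C=\ker\e. \]
The splitting $\hG=C\rtimes\e(\hG)$ is the form of Fitting's lemma found in \cite{Re}. Reid proves much finer results about it, but a crude count is enough for us.

We say that a profinite group \emph{involves} a finite group $S$ if one of its closed subgroups maps continuously onto $S$. As usual, $A_q$ is the alternating group of degree $q$.

\begin{lemma}\label{l:fitting}
Suppose that $\varphi(\G)$ has finite index in $\G$, or is normal with cyclic quotient. Then there is $q\ge5$ such that $C$ does not involve $A_q$. If $C=1$, then $\varphi$ is an automorphism.
\end{lemma}

\begin{proof}
Fix $m$, write $Q=Q_m$ and $D=\ker\e_m$, and choose $N$ with $\e_m=\varphi^N$ on $Q$. Then $Q=D\rtimes\varphi^N(Q)$. In the chain
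\[ Q\ \ge\ \varphi(Q)\ \ge\ \dots\ \ge\ \varphi^N(Q) \]
each pair of consecutive terms is a homomorphic image of the pair $(\G,\varphi(\G))$.

If $\varphi(\G)$ has finite index $d$, each step has index dividing $d$, so $|D|$ divides $d^N$. In this case let $q\ge5$ be a prime not dividing $d$. Otherwise each term is normal in its predecessor with cyclic quotient, and intersecting the chain with $D$ shows that $D$ is soluble. In this case let $q=5$. Either way, $q$ is independent of $m$ and $D$ does not involve $A_q$. A continuous homomorphism from a closed subgroup $H\le C$ to a finite group factors through the image of $H$ in some $Q_m$, and that image lies in $\ker\e_m$. So $C$ does not involve $A_q$.

Since $x^{-1}\e(x)\in C$ for all $x$, the condition $C=1$ implies that $\e$ is the identity. Then $\varphi$ is bijective on every $Q_m$. Hence $\varphi$ is injective, by residual finiteness, and no proper subgroup of finite index contains $\varphi(\G)$. Under either hypothesis this forces $\varphi(\G)=\G$.
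\end{proof}

\section{Free-by-cyclic groups}\label{s:FZ}

\noindent{\em Notation:} We write $t$ for the stable letter of $\G=F\rtimes_\theta\Z$, so that $twt^{-1}=\theta(w)$ for $w\in F$.

If $K$ is a characteristic subgroup of finite index in $F$, and $k>0$ is a multiple of the order of $\theta$ on $F/K$, then $(F/K)\rtimes\Z/k\Z$ is a finite quotient of $\G$. These quotients show that $\G$ is residually finite, that the closure of $F$ in $\hG$ is the profinite completion $\hF$, and that $\hG/\hF=\hZ$.

Two lemmas about free groups are required. The first is a simple case of the theory of normal subgroups of free profinite groups (cf.~\cite[Chapter 8]{RZ}).

\begin{lemma}\label{l:normal}
Let $F$ be free of finite rank at least $2$, and let $q\ge5$. Every closed normal subgroup $D\ne1$ of $\hF$ involves $A_q$.
\end{lemma}

\begin{proof}
Choose $z\in D$ whose image in some finite quotient of $\hF$ has prime order $k$. Let $E\le F$ be the preimage of the cyclic group generated by this image, and let $\chi:E\to\Z/k\Z$ be the resulting epimorphism. It extends to the open subgroup $\widehat E$ of $\hF$, and $\chi(z)\ne0$.

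The group $E$ is free of rank at least $2$. Take a basis $x,y,\dots$ with $\chi(x)\ne0$. Multiplying the other basis elements by powers of $x$, we may assume that $\chi$ kills them. Replacing $z$ by a power, we may assume that $\chi(z)=\chi(x)$. Thus $z=wx$ with $w\in\widehat M$, where $M$ is the kernel of $\chi$ in $E$.

The Schreier basis of $M$ for the transversal $1,x,\dots,x^{k-1}$ contains $y$, $xyx^{-1}$ and $x^k$. Let $a,b$ generate $A_q$, and define an epimorphism $f:\widehat M\to A_q$ by sending $xyx^{-1}$ to $a$, $x^k$ to $b$, and $y$ and the rest of the basis to $1$. The commutator
\[ zyz^{-1}y^{-1}=w\,(xyx^{-1})\,w^{-1}y^{-1} \]
lies in $D\cap\widehat M$, and $f$ sends it to a conjugate of $a\neq1$. So $f(D\cap\widehat M)$ is a non-trivial normal subgroup of the simple group $A_q$, and is therefore all of $A_q$.
\end{proof}

The second lemma goes back to Lubotzky \cite{Lu}. It also follows from conjugacy $p$-separability and Grossman's theorem on class-preserving automorphisms; see \cite{Pa,Gr}. The direct proof below uses a leading coefficient argument in the style of Magnus \cite{Ma}, and its last paragraph is a version of Grossman's argument.

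\begin{lemma}\label{l:inner}
Let $F$ be free on $x_1,\dots,x_r$, with $r\ge2$, and let $p$ be a prime. If $\alpha\in\Aut(F)$ induces an inner automorphism of $F/K$ for every characteristic subgroup $K$ of $p$-power index, then $\alpha$ is inner.
\end{lemma}

\begin{proof}
A homomorphism $f$ from $F$ to a finite $p$-group $P$ factors through some such $F/K$: take for $K$ the intersection of the kernels of all homomorphisms $F\to P$. Hence $f(\alpha(w))$ is conjugate to $f(w)$ for all $w\in F$. In particular, taking $P=\Z/p^m\Z$ for all $m$, we see that $\alpha$ acts trivially on the abelianisation.

Define $\rho:F\to{\rm SL}_2(\Z[u])$ by
\[ \rho(x_i)=I+uE_i,\qquad E_i=\begin{pmatrix}1\\ i\end{pmatrix}\begin{pmatrix}i&-1\end{pmatrix}. \]
The row $(i,-1)$ times the column $(1,j)^T$ is $i-j$. So $E_i^2=0$ and $\rho(x_i^n)=I+nuE_i$, which has trace $2$. An element that is not conjugate to a power of some $x_i$ is conjugate to a word $x_{i_1}^{n_1}\cdots x_{i_k}^{n_k}$ with $k\ge2$ syllables, where all $n_j\ne0$ and cyclically adjacent indices are distinct. Its trace is a polynomial in $u$ with leading term
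\[ n_1\cdots n_k\,(i_1-i_2)(i_2-i_3)\cdots(i_k-i_1)\,u^k\ \ne\ 0. \]
Thus $\ell(w)=\deg\tr\rho(w)$ is $0$ for conjugates of powers of basis elements, and otherwise is the number of syllables of $w$, counted cyclically.

Over the finite ring $R=\Z[u]/(p^m,u^m)$, the representation $\rho$ takes values in the $p$-group $I+uM_2(R)$. So $\tr\rho(\alpha(w))$ and $\tr\rho(w)$ agree modulo $(p^m,u^m)$ for every $m$, and hence are equal. Therefore $\alpha$ preserves $\ell$. In particular $\alpha(x_j)$ is conjugate to a power of a basis element, and by abelianising we see that it is conjugate to $x_j$.

Composing with an inner automorphism, we may assume that $\alpha(x_1)=x_1$. For $j>1$ write $\alpha(x_j)=x_1^{m_j}vx_jv^{-1}x_1^{-m_j}$, where the reduced word $v$ neither begins with $x_1^{\pm1}$ nor ends with $x_j^{\pm1}$. Then $\alpha(x_1x_j)$ is conjugate to $x_1vx_jv^{-1}$, for which $\ell\ge4$ unless $v=1$. As $\ell(x_1x_j)=2$, we have $v=1$. Similarly, for $1<i<j$ the element $\alpha(x_ix_j)$ is conjugate to $x_ix_1^{m_j-m_i}x_jx_1^{m_i-m_j}$, so $m_i=m_j$. Hence $\alpha$ is conjugation by $x_1^{m_2}$.
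\end{proof}

We also recall Burnside's observation that an automorphism of a finite $p$-group has $p$-power order if it acts trivially on the Frattini quotient. (Such automorphisms form a group that acts freely on the set of lifts of a basis of that quotient, and the number of lifts is a power of $p$.)

\begin{proof}[Proof of Theorem \ref{t:A}]
We begin with the substantial implications, from (6) to (1) and (3). Assume (6), so that $F$ has rank at least $2$. Let $\varphi$ be an endomorphism of $\G$ whose image has finite index or is normal with cyclic quotient, and let $C\le\hG$ be the subgroup defined in Section \ref{s:finite}. By Lemma \ref{l:fitting} it suffices to show that $C=1$.

Lemmas \ref{l:fitting} and \ref{l:normal} give $C\cap\hF=1$. As both subgroups are normal, $C$ centralises $\hF$. Suppose that $1\ne z\in C$. The image $\lambda$ of $z$ in $\hG/\hF=\hZ$ is non-zero, so $\lambda\notin p^a\hZ$ for some prime power $p^a$. Let $e$ be the order of $\theta$ on $H_1(F;\Z/p\Z)$.

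Consider a quotient $P$ of $F$ by a characteristic subgroup of $p$-power index, and let $n$ be the order of $\theta$ in $\Out(P)$. By Burnside's observation, $n$ divides $ep^b$ for some $b$. On the other hand, conjugation in $\hG$ defines a continuous homomorphism $\hZ\to\Out(P)$ that sends $1$ to $\theta$ and kills $\lambda$. So $\lambda\in n\hZ$, and $p^a$ does not divide $n$. It follows that $n$ divides $ep^a$. This number does not depend on $P$, so $\theta^{ep^a}$ is inner, by Lemma \ref{l:inner}. This contradicts (6). Thus $C=1$, and (1) and (3) hold.

By definition, (1) implies (2) and (3) implies (4). Suppose that (6) fails, say $\theta^k$ is conjugation by $w\in F$ with $k\ge1$. Then $c=w^{-1}t^k$ centralises $F$, so there is an endomorphism of $\G$ that fixes $F$ pointwise and sends $t$ to $tc$. It is injective, and its image $F\rtimes(k+1)\Z$ is normal with quotient $\Z/(k+1)\Z$. So (2) and (4) both fail.

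It remains to compare (5) with (6). If $F$ has rank at most $1$, then $t^2$ is central and $\Out(F)$ is finite, so both are false. Otherwise the centraliser of $F$ in $\G$ is a normal subgroup meeting $F$ trivially. Since $\G/F$ is abelian, this centraliser is the centre of $\G$. It is non-trivial exactly when a non-zero power of $\theta$ is inner.
\end{proof}

\begin{remark}
At no point is $\varphi$ compared with the fibration $\G\to\Z$. This is why we need neither a fibre of minimal rank nor any information about the kernels of other maps $\G\to\Z$.
\end{remark}

\section{Knot groups}\label{s:knots}

Let $Y$ be a compact, orientable, irreducible $3$-manifold whose boundary is a non-empty union of incompressible tori. By Thurston's hyperbolisation theorem, each piece of its JSJ decomposition is Seifert fibred or hyperbolic. Let $v(Y)$ be the total volume of the hyperbolic pieces. We use the following classical facts, in which $K$ is a non-trivial knot with exterior $X$ and group $\pi$.

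\begin{enumerate}
\item[(a)] $X$ is aspherical, so $\pi$ is torsion-free. Moreover $\pi$ is residually finite \cite{He}.
\item[(b)] $v$ is multiplied by the degree in a finite covering, since the geometric pieces lift. It is also a homotopy invariant: a homotopy equivalence between two such manifolds can be deformed to match their hyperbolic pieces homeomorphically \cite[Theorem 24.2]{Jo}, and the volumes then agree by Mostow--Prasad rigidity \cite{Pr}.
\item[(c)] If $v(X)=0$, then $K$ is obtained from the unknot by cabling and connected sums \cite[Corollary 4.2]{Go}. Both operations preserve the class of fibred knots \cite{St,EN}, so $K$ is fibred.
\item[(d)] $\pi$ has non-trivial centre if and only if $K$ is a torus knot \cite{BZ}.
\end{enumerate}

For knots of positive volume we need Hirshon's lemma \cite{Hi}, which is easily proved with the idempotent $\e$ of Section \ref{s:finite}.

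\begin{lemma}\label{l:inj}
If $\G$ is finitely generated, residually finite and torsion-free, then every endomorphism $\varphi$ of $\G$ with image of finite index is injective.
\end{lemma}

\begin{proof}
Let $N=\ker\varphi$ and $\G_n=\varphi^n(\G)$. Then
\[ [\G_{n+1}:\G_{n+2}]=[\G_n:(N\cap\G_n)\G_{n+1}], \]
so the indices $[\G_n:\G_{n+1}]$ do not increase. They are therefore constant for $n\ge n_0$, say, and in that range $N\cap\G_n\le\G_{n+1}$. Hence $N\cap\G_{n_0}$ lies in every $\G_n$. Its image in $Q_m$ then lies in the image of the idempotent $\e_m$, so $\e$ fixes $N\cap\G_{n_0}$ pointwise. But $\e$ kills $N$. Thus $N\cap\G_{n_0}=1$, so $N$ is finite, and hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The group $\Z$ of the unknot is not cofinitely Hopfian, so let $K$ be non-trivial.

If $v(X)=0$, as is the case for torus knots, then $\pi$ is free-by-cyclic by (c). By Theorem \ref{t:A} and (d), it is cofinitely Hopfian exactly when $K$ is not a torus knot.

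If $v(X)>0$ we use the familiar volume argument (cf.~\cite{GW,WW}). Let $\varphi$ be an endomorphism of $\pi$ whose image has finite index $d$, and let $X'\to X$ be the corresponding covering. By (a) and Lemma \ref{l:inj}, $\varphi$ is injective, so the aspherical manifolds $X$ and $X'$ are homotopy equivalent. Now (b) gives $v(X)=v(X')=d\,v(X)$. Hence $d=1$ and $\varphi$ is an automorphism.
\end{proof}

\end{document}
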